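\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textsc{Proof:}\ }{\hfill$\square$\vskip1em}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}\newcommand{\Af}{{\mathbb A}}\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\kb}{{\overline k}}\newcommand{\Eq}{{\mathcal E}}
\newcommand{\Sy}{{\mathfrak S}}\newcommand{\Al}{{\mathfrak A}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}\newcommand{\ed}{\operatorname{ed}}
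\newcommand{\pa}{\operatorname{par}}

\title{Curves of Clifford index at most one\\ with given group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Cardona and Quer classified over a perfect field the curves of genus 2 with automorphism group $D_8$ or $D_{12}$, by means of two generic equations that specialize to all such curves.

We prove that generic equations exist for hyperelliptic and trigonal curves of every genus and for plane quintics, hence for all curves of genus at most 4. The automorphism group is arbitrary, provided that the characteristic is not 2 and does not divide its order. One family, whose parameters satisfy no relation, contains all the curves of a given automorphism type over all infinite extensions of the base field. Three free parameters suffice for the twists of one curve, and some trigonal curves need three.

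These are the curves of Clifford index at most one, and this bound is sharp. We construct a curve over $\Q$ of genus 9 and Clifford index 2 having two twists that lie in no common family of twists with free parameters. If relations are allowed, the twists of any non-hyperelliptic curve of genus $g$ form a family of dimension $g-1$, and this is optimal for infinitely many $g$.
\end{abstract}

\section{Preliminaries on canonical models and twists}

We fix a perfect field $k$ of characteristic different from 2, with absolute Galois group $G_k$. Algebraic groups are smooth and affine. Groups and representations are defined over $k$, and a Galois-equivariant construction over $\kb$ is tacitly descended to $k$. In particular, finite groups carry a Galois action. A finite group is \emph{tame} if its order is invertible in $k$. We write $C_n$, $D_{2n}$, $V_4$, $F_{20}$ for the cyclic, dihedral, Klein and Frobenius groups of the indicated orders, and $\PP(W)$ for the space of lines in $W$.

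Unless called conics or elliptic curves, curves are smooth, projective, geometrically connected and of genus $g\geq2$. A curve has \emph{Clifford index at most one} if over $\kb$ it is hyperelliptic, trigonal or a plane quintic.

\paragraph{Canonical models.}
For a curve $C/k$ let $V=H^0(C,\omega_C)$, let $S\subset\PP(V^*)$ be the intersection of the quadrics that contain the canonical image, and view $A=\Aut(C)$ as a subgroup of $\GL(V)$. By the theorem of Enriques, Babbage and Petri \cite{SD}, $S$ is geometrically
\begin{itemize}
\item a rational normal curve, if $C$ is hyperelliptic;
\item a plane or a Veronese surface, if $C$ is a plane quartic or quintic;
\item a quadric surface, if $C$ is non-hyperelliptic of genus 4;
\item a smooth scroll whose ruling cuts out the trigonal pencil, if $C$ is trigonal and $g\geq5$;
\item the curve $C$ itself in all other cases.
\end{itemize}
Sheaves on a quadric cone will be taken on its minimal resolution.

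\begin{definition}
The \emph{triple} of $C$ is $(V,S,A)$. Two curves have the same \emph{type} if their triples are isomorphic over an algebraically closed field.
\end{definition}

In genus 2 a type is a conjugacy class of subgroups of $\GL_2$. Thus the curves with group $D_8$ form one type, and so do those with group $D_{12}$.

Suppose that $C$ has Clifford index at most one and that $A$ is tame. Let $H\subset\GL(V)$ be the stabilizer of $S$. It is the automorphism group of the pair $(S,\mathcal O_S(1))$, and is smooth in each case of the list. Let $N$ be the normalizer of $A$ in $H$. The normalizer of a tame finite group in a smooth group is smooth, since the centralizer is smooth and is open in it. Over a field $K\supset k$, the twists of $C_K$ correspond to $A$-torsors, and the forms of the triple correspond to $N$-torsors. Define the \emph{space of equations} of the triple, or of any form of it, by
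$$\Eq=H^0(S,\omega_S^{-2}(2))^A\quad\text{if }\dim S=1,\qquad
  \Eq=H^0(S,\omega_S^{-1}(1))^A\quad\text{if }\dim S=2.$$
A nonzero element defines a double cover of $S$ in the first case and a divisor on $S$ in the second.

\begin{lemma}\label{equations}
Fix a $K$-form of the triple of $C$. The curves over $K$ with this triple are exactly the curves defined by elements of its space $\Eq$ that are smooth and have no automorphisms besides those in the triple.
\end{lemma}

\begin{proof}
Let $C'$ have the given triple, which we still write $(V,S,A)$. If $C'$ is hyperelliptic, duality identifies the direct image of $\mathcal O_{C'}$ on $S$ canonically with $\mathcal O_S\oplus\omega_S(-1)$. Its multiplication is therefore an element of $\Eq$. Otherwise $C'$ is a divisor in the class $\omega_S^{-1}(1)$. An equation for it gives, by adjunction, an isomorphism $\omega_{C'}\simeq\mathcal O_{C'}(1)$. Exactly one equation gives the tautological isomorphism, and that equation is $A$-invariant.

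Conversely, for a smooth curve defined by an element of $\Eq$, the same formulas and the vanishing of $H^0(\omega_S)$, and of $H^1(\omega_S)$ for surfaces, identify its differentials with $V$. When $S$ is a surface, every quadric through the curve contains $S$, because $H^0(\omega_S(1))=0$.
\end{proof}

\paragraph{Complete families.}
Consider a class of curves, such as the twists of $C$ or the curves of its type. A family of curves over a $k$-variety $U$ is \emph{complete} for the class if, for every infinite field $K\supset k$, its fibres over $U(K)$ are up to $K$-isomorphism exactly the curves over $K$ in the class. It has \emph{$n$ free parameters} if $U$ is open in $\Af^n_k$.

Cardona and Quer \cite{CQ} describe their two types by equations whose parameters satisfy one relation, followed by a hyperelliptic twist. Further curves of genus 2 are treated in \cite{Ca,CL}. For plane quartics, Lercier, Ritzenthaler, Rovetta and Sijsling \cite{LRRS} use normalizers to construct families representing the geometric isomorphism classes, and Lorenzo Garc\'\i a \cite{Lo3} determines the twists over number fields group by group. In arbitrary genus, \cite{Lo,LL} give algorithms for the twist attached to a given cocycle.

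We will see in Theorem \ref{main} that complete families with free parameters exist, both for twists and for types, whenever the Clifford index is at most one and $A$ is tame. The proof reduces to Noether's problem for the groups $A$ and $N$ with their Galois action. Section 2 provides the tools and Section 3 applies them. Section 5 shows that the statement is false for Clifford index 2.

\section{Parametrization of torsors}

Call a $G$-torsor $X\to Y$, with $X$ geometrically integral, \emph{versal} if there is a dominant equivariant rational map to $X$ from a linear representation of $G$; this is ``very versal'' in \cite{DR}. The property survives shrinking $Y$, and we pass to invariant dense open subsets without comment. Let $\pa(G)$ be the least dimension of a $k$-rational base of a versal $G$-torsor, or $\infty$ if there is none. The first two lemmas are standard uses of Hilbert's Theorem 90.

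\begin{lemma}\label{versal}
If $X\to Y$ is versal, every $G$-torsor $P$ over an infinite field $K\supset k$ is the fibre over a point of $Y(K)$.
\end{lemma}

\begin{proof}
Twist the map $W\dashrightarrow X$ by $P$. The twist of $W$ is a $K$-vector space, so it has a $K$-point in the domain of the map. The resulting $K$-point of the twist of $X$ is an equivariant map $P\to X$.
\end{proof}

\begin{lemma}\label{transfer}
Let $W$ be a representation of $G$.
\begin{enumerate}
\item If a normal subgroup $R$ has a dense orbit in $W$ with trivial stabilizer, then $\pa(G)\leq\pa(G/R)$.
\item If $G'$ is the stabilizer of a $k$-point of $\PP(W)$ whose orbit map $G\to\PP(W)$ is smooth, then $\pa(G')\leq\pa(G)+\dim\PP(W)$.
\item Let $Z$ be a tame normal subgroup of order 2 or 3, and suppose that $W|_Z$ is geometrically the sum of the nontrivial characters of $Z$, each taken once. Then $\pa(G)\leq\pa(G/Z)+1$.
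\end{enumerate}
\end{lemma}

\begin{proof}
1. The dense orbit $W^\circ$ is $G$-stable. If $X\to Y$ is versal for $G/R$, then $X\times W^\circ\to Y$ is versal for $G$.

2. Let $X\to Y$ be versal for $G$. Then $X\to X/G'$ is versal for $G'$, and $X/G'$ is open in the projectivization of the vector bundle $(X\times W)/G$ over $Y$.

3. If $|Z|=2$, then $W/Z=W^{\otimes2}$. If $|Z|=3$, then $\PP(W)/Z=\PP(W')$, where $W'\subset\Sym^3W$ is spanned by the cubes of the two eigenlines. Both $W^{\otimes 2}$ and $W'$ are representations of $G/Z$. If $X\to Y$ is versal for $G/Z$, then $X\times W$, respectively $X\times\PP(W)$, is versal for $G$, with base birational to $Y\times\Af^1$.
\end{proof}

\paragraph{Quotients of projective spaces.}
For a finite group $G\subset\GL(W)$ we have a birational equivalence
\begin{equation}\label{cone}
W/G\sim\PP(W)/G\times\Af^1.
\end{equation}
Indeed, if $G$ contains $m$ scalars, the quotient by them is birational to $\mathcal O(-m)$, and this line bundle descends to an open subset of $\PP(W)/G$. By L\"uroth's theorem, finite subgroups of $\GL_2$ therefore have $\pa\leq2$.

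For constant groups in characteristic zero, all quotients of $\PP^2$ are rational \cite{Tr}. We need some cases with Galois action.

\begin{lemma}\label{plane}
Let $G\subset\PGL_3$ be finite. Then $\PP^2/G$ is $k$-rational in each of the following cases.
\begin{enumerate}
\item $G$ fixes a $k$-point.
\item $G$ is tame and fixes a $\kb$-point.
\item In some coordinates over $\kb$, both $G$ and $G_k$ permute up to scalars the monomials $x^n,y^n,z^n$, or the monomials $x^4y,y^4z,z^4x$, and the diagonal subgroup $G_0$ of $G$ is the kernel, of order $n^2$ or $13$ prime to the characteristic, of the isogeny of the torus of $\PP^2$ given by these monomials.
\item $G$ is the image of a tame linear group generated over $\kb$ by reflections. This case holds in any dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Blowing up the point gives an equivariant $\PP^1$-bundle over $\PP^1$ with a stable section. Divide first by the subgroup acting trivially on the base, and then apply Galois descent to the generic fibre. The quotient is a conic over $k(\PP^1/G)$, and the section gives it a rational point. The base is rational by L\"uroth's theorem.

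2. Over $\kb$ the group lifts to $\GL_2\times1$. If it is nontrivial, it has either exactly one isolated fixed point or exactly three. In the first case use 1. In the second, $G$ lies in the $k$-torus $T$ that fixes the three points. The open orbit of $T$ has a $k$-point, so $\PP^2/G$ is birational to $T/G$. Two-dimensional tori are rational \cite[\S4.9]{Vo}.

3. The span of the monomials defines over $k$ an equivariant birational map from $\PP^2/G_0$ to $\PP^2$. There $G/G_0$ permutes the vertices of a triangle faithfully. If its order is at most 2, use 2. Otherwise its normal subgroup of order 3 has one fixed point in characteristic 3, and three fixed points in other characteristics. One of them is fixed by $G/G_0$, and we use 1 or 2 respectively.

4. The graded ring of invariants is polynomial over $\kb$, by the Chevalley--Shephard--Todd theorem. A minimal set of homogeneous generators over $k$ stays minimal over $\kb$, so the ring is polynomial over $k$. The quotient is a weighted projective space.
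\end{proof}

\paragraph{Subgroups of the group of a conic.}
Let $Q$ be a smooth conic over $k$. Call $G\subset\Aut(Q)$ \emph{admissible} if it is all of $\Aut(Q)$ or has a nontrivial tame finite normal subgroup.

\begin{lemma}\label{conic}
If $G$ is admissible then $\pa(G)<\infty$, and $\pa(G)\leq2$ if $G$ is also finite. If $Q=\PP^1$, the preimage $\widetilde G$ of $G$ in $\GL_2$ has $\pa(\widetilde G)<\infty$.
\end{lemma}

\begin{proof}
Write $\Aut(Q)=\SO(W)$, with $W$ the adjoint representation, so that $\PP(W)=\Sym^2Q$. The Gram matrix $W\oplus W\to\Af^3$ gives a versal torsor for $\SO(W)$. In the other cases let $B$ be the normal subgroup.

If $B$ is cyclic, or dihedral of order at least 6, then $G$ preserves a Galois-stable pair of points of $Q$, which is a $k$-point of $\PP(W)$. If $G$ is finite, use Lemma \ref{plane}.1. If $G$ is the whole stabilizer of the pair, use Lemma \ref{transfer}.2. Otherwise $G$ is the norm-one torus of a quadratic algebra, and the norm map gives a versal torsor over $\Gm$.

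If $B$ is $V_4$, $\Al_4$ or $\Sy_4$, then $V_4\subset G\subset\Sy_4$, and Lemma \ref{plane}.3 applies to $\PP(W)$ with $n=2$. If $B=\Al_5$, then $G=B$, and $G\times\{\pm1\}$ is a reflection group on $W$.

Now let $Q=\PP^1$. For finite $G$, the map $\Af^2\dashrightarrow\PP^1/G$ gives a versal $\widetilde G$-torsor. If $G$ is $\PGL_2$ or a torus, $\widetilde G$ is the unit group of an algebra, and Lemma \ref{transfer}.1 applies with $R=\widetilde G$. The normalizer of a torus is covered by Lemma \ref{transfer}.2.
\end{proof}

\paragraph{Galois structures on some small groups.}
Suppose that $G(\kb)$ is normal in an abstract finite group $\Omega$, and that $G_k$ acts on it by conjugation through a homomorphism $G_k\to\Omega$. Twisting by this homomorphism turns representations of $\Omega$ over $k$, and their projective spaces, into representations and varieties for $G$.

\begin{lemma}\label{small}
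We have $\pa(G)\leq3$ for every Galois structure on the following groups:
\begin{enumerate}
\item $C_4$, $C_6$, $V_4$, $\Al_4$, $\Sy_4$ and the subgroups of $\Sy_3$;
\item $D_{10}$, $F_{20}$, $\Sy_5$ and $\Sy_3\times\Sy_3$, if tame.
\end{enumerate}
The same holds for tame $\Sy_3\times C_2$ and $\Sy_3\wr C_2$ when $G_k$ acts by inner automorphisms.
\end{lemma}

\begin{proof}
For the cyclic groups, $\Sy_3$ and $\Sy_3\times C_2$, we can take $\Omega\subset\GL_2(\Z)$. Reduction modulo an odd prime is faithful on $\Omega$, so $G$ embeds in $\GL_2$. For $V_4,\Al_4,\Sy_4$, take $\Omega=\Sy_4\subset\SO_3(\Z)$ and use Lemma \ref{conic}. For $\Sy_5$, twist the standard representation and use Lemma \ref{plane}.4.

For $D_{10}$ and $F_{20}$, let $W$ be the twist of the four-dimensional irreducible representation of $\Omega=F_{20}$. Choose coordinates $x_i$, $i\in(\Z/5)^*$, of weight $i$ under $C_5$. Both $G$ and $G_k$ permute them up to scalars, by multiplications of the indices. Following Masuda \cite{Ma}, put
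$$u_i=x_ix_{2i}/x_{3i}.$$
These functions are $C_5$-invariant and homogeneous of degree one, and their exponent matrix has determinant 5. Hence $\PP(W)/C_5$ is equivariantly birational to $\PP(W')$, where $W'$ is the representation of $G/C_5$ with coordinates $u_i$. The cyclic group $G/C_5$ permutes the four coordinate lines freely, so $W'=k\oplus W''$. Thus $\PP(W)/G$ is birational to $W''/(G/C_5)$, which is rational by (\ref{cone}) and Lemma \ref{plane}.2.

For the remaining two groups, twist the action of $\Omega=\Sy_3\wr C_2=\Aut(\Sy_3\times\Sy_3)$ on $\Af^2\times\Af^2$ and on $\PP^1\times\PP^1$. The quotient of the twisted surface by $G$ is a form of $\PP^1\times\PP^1$ or of $\Sym^2\PP^1=\PP^2$. It is dominated by a vector space, so it has a $k$-point by the Lang--Nishimura lemma. It is therefore rational.
\end{proof}

The last lemma removes centralizers.

\begin{lemma}\label{centralizer}
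Let $A\subset G\subset\GL(V)$, with $A$ finite, tame and normal in $G$. Let $V=W\oplus W'$ be $G$-stable, and suppose that $G$ contains $R=1\times\Aut_A(W')$. Suppose that, as a representation of $A$ over $\kb$, $W'$ is the sum of some characters and of a representation $W_1$ without one-dimensional constituents. If $W_1\neq0$, assume that $A(\kb)$ is normal in a finite group $\Omega$, that $(G/R)(\kb)\rtimes G_k$ acts on it through a homomorphism to $\Omega$, and that $W_1$ extends to a representation of $\Omega$ over the prime field. Then $\pa(G)\leq\pa(G/R)$.
\end{lemma}

\begin{proof}
There is a representation $W_0$ of $A\rtimes(G/R)$ over $k$ whose restriction to $A$ is geometrically isomorphic to $W'$. For the characters, take basis vectors indexed by them, with multiplicities, and let $G/R$ and $G_k$ permute this basis. For $W_1$, twist the representation of $\Omega$. Now $G$ acts on $\Hom_A(W_0,W')$, and $R$ acts simply transitively on the isomorphisms. Apply Lemma \ref{transfer}.1.
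\end{proof}

\section{Groups of automorphisms and their normalizers}

In this section $C/k$ has Clifford index at most one and $A$ is tame. We prove the following statement, one case of $S$ at a time.

\begin{proposition}\label{groups}
We have $\pa(A)\leq3$. Moreover, there is a subgroup $N'\subset N$ with $\pa(N')<\infty$ such that every $N$-torsor over a field is induced by an $N'$-torsor.
\end{proposition}

We will have $N'=N$ except for unbalanced scrolls and cones.

\paragraph{Plane quartics and quintics.}
The bundle $\mathcal O_S(1)$ for a quartic, or $\omega_S^{-1}(-1)$ for a quintic, has degree one. If $W$ is its space of sections, then $S=\PP(W^*)$ and $H=\GL(W)$. The group $A$ acts faithfully on $S$.

Suppose that $W$ is reducible over $\kb$. Then $\pa(A)\leq2$ by Lemma \ref{plane}.2. If $A$ is abelian, the quotient of $N$ by the centralizer of $A$ permutes at most three characters faithfully, so Lemmas \ref{centralizer} and \ref{small} give $\pa(N)<\infty$. If $A$ is not abelian, $W$ is canonically the sum of a plane and a line. Lemma \ref{transfer}.1 removes the group $\Gm$ acting on the line. What remains of $N$ is the preimage in $\GL_2$ of an admissible group, and Lemma \ref{conic} applies.

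Suppose that $W$ is irreducible. By the classification of the automorphism groups of quartics \cite[\S3.1]{LRRS} and quintics \cite{BB}, either $A=\Sy_4$, or $C$ is geometrically a Fermat curve $x^d+y^d+z^d=0$ or a Klein curve $x^{d-1}y+y^{d-1}z+z^{d-1}x=0$, with $d=4,5$. In these four cases $\Eq$ is a line. These facts pass from characteristic zero to the tame case. Indeed, lift $W$ to the Witt vectors of $\kb$, and lift the invariant equation by averaging. The automorphism group of the generic fibre contains $A$ and injects into it by specialization, and the rank of $\Eq$ is constant.

For the Klein quartic, $A\times\{\pm1\}$ is a reflection group. In the other cases the diagonal subgroup of $A$ is characteristic, and Lemma \ref{plane}.3 applies, with the monomials of the equation, or with $n=2$ for $\Sy_4$. So $\pa(A)\leq2$. Finally $N=\Gm\times A$: for $\Sy_4$ because all its automorphisms are inner, and otherwise because $N$ preserves the line $\Eq$ and hence $C$. Thus $\pa(N)\leq2$.

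\paragraph{Curves with a distinguished pencil.}
If $S$ is a smooth quadric, let $Z_1,Z_2\subset A(\kb)$ be the groups of deck transformations of the two trigonal maps. They have order 1 or 3. Here we treat hyperelliptic curves, trigonal curves with $g\geq5$, and curves of genus 4 for which $S$ is a cone or $|Z_1|\neq|Z_2|$.

In these cases there is a map $\pi:S\to Q$ to a conic, defined over $k$ and preserved by $N$. It is the identity in the hyperelliptic case and a ruling otherwise. Put $E=\pi_*\mathcal O_S(1)$. Then $N$ is the normalizer of $A$ in the group $\Aut(Q,E)$ of automorphisms of $Q$ equipped with a lift to $E$. Let $Z$ and $B$ be the kernel and image of $A\to\Aut(Q)$. In the hyperelliptic case $E$ is a line bundle and $Z=\{\pm1\}$. In the trigonal case $E$ is the kernel of the trace $\pi_*\omega_C\to\omega_Q$, and $|Z|$ is 1 or 3. If $|Z|=3$, then over $\kb$ we have $E=L_1\oplus L_2$, the sum of the eigenbundles of the two nontrivial characters.

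For a line bundle $L$ of even degree $2m$ on $Q$, put
$$\lambda(L)=H^0(Q,L\otimes\omega_Q^m).$$
This is a line, on which the scalars of $L$ act with weight one. If $L$ is defined over $k$ and has degree $2m+1$, the action on $H^0(L\otimes\omega_Q^m)$ identifies $\Aut(Q,L)$ with $\GL_2$.

By Lemma \ref{conic}, $\pa(B)\leq2$. If $|Z|=3$, apply Lemma \ref{transfer}.3 to $\lambda(L_1^2)\oplus\lambda(L_2^2)$. If $|Z|=2$ and $\deg E$ is even, apply it to $\lambda(E)$. If $|Z|=2$ and $\deg E$ is odd, then $A\subset\GL_2$. In all cases $\pa(A)\leq3$. For $N$ we need two lemmas.

\begin{lemma}\label{split}
Let $L_1,\dots,L_r$, with $r=1$ or $2$, be line bundles on $Q$ defined over $k$. The preimage $G$ in $\Aut(Q,L_1,\dots,L_r)$ of an admissible group has $\pa(G)<\infty$.
\end{lemma}

\begin{proof}
If all degrees are even, use Lemma \ref{transfer}.1 with $R=\Gm^r$ and $W=\bigoplus\lambda(L_i)$. Otherwise assume that $\deg L_1$ is odd. If $r=2$, remove the scalars of $L_2$ in the same way, using whichever of $\lambda(L_2)$ and $\lambda(L_1\otimes L_2)$ is defined. This leaves a preimage in $\Aut(Q,L_1)=\GL_2$. In both cases Lemma \ref{conic} finishes the proof.
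\end{proof}

\begin{lemma}\label{balanced}
Let $B\subset\Aut(Q)$ be finite and tame, and let $F$ be a $B$-equivariant bundle that is geometrically isomorphic to $\mathcal O(d)^{\oplus2}$. Let $G$ be a subgroup of finite index in the normalizer of $B$ in $\Aut(Q,F)$, containing $B$ and $R=\Aut_B(F)$. Then $\pa(G)<\infty$.
\end{lemma}

\begin{proof}
The kernel of $G\to\Aut(Q)$ is $R$, and the image is admissible; it is all of $\Aut(Q)$ if $B=1$. So it is enough to find a representation $W$ as in Lemma \ref{transfer}.1.

Call $P\in Q(\kb)$ \emph{exceptional} if its stabilizer $B_P$ is nontrivial. The group $B_P$ acts faithfully on the cotangent line $\omega_P$. Hence each character of $B_P$ is $\omega_P^a$ for a unique \emph{weight} $0\leq a<|B_P|$. Weights are respected by $G$ and by $G_k$. Over $\kb$ there are three possibilities for the equivariant bundle $F$.

\emph{(a) $F\simeq L\oplus L$.} Then $R$ is a form of $\GL_2$. Take $W=H^0(F\otimes\omega_Q^{d/2})^{\oplus2}$ if $d$ is even, and $W=H^0(F\otimes\omega_Q^{(d-1)/2})$ if $d$ is odd. Geometrically, $W$ is the sum of two standard representations of $R$.

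\emph{(b) $F$ is indecomposable.} Then $F=\mathcal O(d)\otimes U$, where $U$ is an irreducible representation of the preimage of $B$ in $\operatorname{SL}_2$, and $R=\Gm$. The group $B$ is not cyclic, so it has three exceptional orbits. Its quotient by the subgroup generated by the stabilizers in any one of these orbits is cyclic. Hence no exceptional $B_P$ acts on $U$ by scalars, and $F_P$ has two different weights. Let $a(P)$ be the smaller one. Then
$$\Big(\bigoplus_{P\text{ exceptional}}\Hom(\omega_P^{a(P)},F_P)\Big)^B$$
is a three-dimensional representation of $G$. Its determinant has weight 3 on $R$. For large $j$, the ratio of the determinants of $H^0(F\otimes\omega_Q^{-j-1})$ and $H^0(F\otimes\omega_Q^{-j})$ has weight 4. The quotient of these two characters has weight one, and we take it as $W$.

\emph{(c) $F=L_1\oplus L_2$ with $L_1\not\simeq L_2$.} The unordered pair of summands is canonical, and $R$ is a form of $\Gm^2$. If $d$ is even, take $W=\lambda(L_1)\oplus\lambda(L_2)$. If $G$ and $G_k$ preserve each summand, use Lemma \ref{split}. So assume that $d$ is odd and that some $\theta\in G(\kb)\rtimes G_k$ exchanges the summands.

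Since $B$ lifts to $\Aut(Q_\kb,L_1)=\GL_2$, it contains no Klein group. Thus it is nontrivial cyclic, or dihedral of order twice an odd number. Exactly two of its exceptional orbits, $O$ and $O'$, have odd cardinality, and there is at most one other. Let $w_i$ be the weight function of $L_i$. The bundle $L_1\otimes L_2^{-1}$ is given by a nontrivial character of $B$, and every element of $B$ has a fixed point, so $w_1\neq w_2$. On the other hand $\theta$ exchanges $w_1$ and $w_2$, so they agree on every orbit that $\theta$ preserves. It follows that $\theta$ exchanges $O$ and $O'$, and that $w_i(O)\neq w_i(O')$. Let $O_i$ be the one of these two orbits on which $w_i$ is smaller. The rule $L_i\mapsto O_i$ is compatible with $G$ and $G_k$, so we can take
$$W=\lambda(L_1(-O_1))\oplus\lambda(L_2(-O_2)).$$
\end{proof}

We can now treat $N$. For a hyperelliptic curve, apply Lemma \ref{split} to $E$. The image of $N$ in $\Aut(Q)$ is admissible, since it normalizes $B$, and since $A$ is central when $B=1$.

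Suppose that $E$ has rank two and is geometrically a sum of line bundles of different degrees. The subbundle $L_1$ of larger degree is stable under $N$ and $G_k$; put $L_2=E/L_1$. In every form of $(Q,E,A)$ the corresponding extension splits, because $H^1(L_1\otimes L_2^{-1})=0$. By averaging, it splits equivariantly. So every form of $(Q,E,A)$ comes from a form of $(Q,L_1,L_2,A)$. Take for $N'$ the normalizer of $A$ in $\Aut(Q,L_1,L_2)$, and apply Lemma \ref{split}.

Suppose finally that $E$ is geometrically $\mathcal O(d)^{\oplus2}$. If $Z=1$, Lemma \ref{balanced} applies to $N$. If $|Z|=3$, then $N$ preserves the pair of eigenbundles $\{L_1,L_2\}$. Put
$$M_1=L_1^2\otimes L_2^{-1},\qquad M_2=L_2^2\otimes L_1^{-1},\qquad F=M_1\oplus M_2.$$
The natural map $\Aut(Q,\{L_1,L_2\})\to\Aut(Q,\{M_1,M_2\})$ is surjective with kernel $Z$. So $B$ acts on $F$, and $N/Z$ is the normalizer of $B$ in the second group. Let $\varepsilon:B\to\{\pm1\}$ record the permutation of the $M_i$, and let $G$ be the stabilizer of $\varepsilon$ in the normalizer of $B$ in $\Aut(Q,F)$. By Lemma \ref{balanced}, $\pa(G)<\infty$.

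The group $G$ acts on the $\varepsilon$-eigenspace $J$ of $B$ in the space $\End_0(F)$ of traceless endomorphisms. The subgroup $N/Z$ is the stabilizer of the $k$-point of $\PP(J)$ given by $j=(1,-1)$. The map $x\mapsto[x,j]$ from $\End(F)$ to $\End_0(F)/\langle j\rangle$ is surjective. Since $B$ is tame, it maps $\End_B(F)$ onto $J/\langle j\rangle$, so the orbit map is smooth. Lemma \ref{transfer}.2 gives $\pa(N/Z)<\infty$. Then Lemma \ref{transfer}.3, applied to $\lambda(L_1^2)\oplus\lambda(L_2^2)$, gives $\pa(N)<\infty$.

\paragraph{The remaining curves of genus 4.}
Now $S$ is a smooth quadric and $|Z_1|=|Z_2|$. Let $q\in\Sym^2V$ be its equation, and let $\chi$ be the character by which $A$ acts on $q$. The subgroup $A^0$ that preserves each ruling is the kernel of $\det\cdot\chi^{-2}$. In the next two lemmas we work over $\kb$, where $C$ is a curve of bidegree $(3,3)$ in $\PP^1\times\PP^1$.

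\begin{lemma}\label{four1}
If $Z_1=Z_2=1$, then $A$ has order at most 4 or is one of
$$C_6,\quad\Sy_3,\quad D_8,\quad\Sy_3\times C_2,\quad\Al_4,\quad\Sy_4,\quad D_{10},\quad F_{20},\quad\Sy_5.$$
For $\Sy_3\times C_2$ we have $A^0\simeq\Sy_3$. For $D_8$, the central involution has two eigenspaces of dimension 2 in $V$. An element of order 5 acts on $V$ with the four primitive fifth roots of unity as eigenvalues.
\end{lemma}

\begin{proof}
Both projections embed $A^0$ in $\PGL_2$. So an element $\sigma\in A^0$ of order $n>1$ fixes four points of $S$, and $\langle\sigma\rangle$ acts freely elsewhere. Suppose that $r$ of these points lie on $C$, and that $C/\sigma$ has genus $h$. The Hurwitz formula reads
$$n(2h-2+r)=6+r.$$
A cyclic cover cannot have a single branch point. Hence $(r,n)$ is one of $(0,3)$, $(2,2)$, $(2,4)$, $(3,3)$, $(3,9)$, $(4,5)$. If $n=9$, then $h=0$, and the three exponents of the cover are units modulo 9 with sum zero. Two of them must be equal, so $C$ is the hyperelliptic curve $y^9=x(x-1)$, which is excluded. Thus $n\leq5$. An involution in $A^0$ has two fixed points and quotient of genus 2. Since squares lie in $A^0$, this gives the assertion on $D_8$.

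Let $P\subset A$ have order 8. The Hurwitz formula allows a quotient of genus one with a single branch point, of order 4. This is impossible, since commutators in $P$ have order at most 2. The other solutions have genus zero and branching $(2,2,2,2,4)$, $(2,4,4,4)$ or $(2,2,8,8)$. If $P$ had a unique involution, it would be a square with at least four fixed points, a contradiction. The group $C_2^3$ has no element of order 4, and in $C_4\times C_2$ a product with an odd number of factors of order 4 is nontrivial. So $P=D_8$. Every group of order 16 has an abelian subgroup of order 8, so $16\nmid|A|$.

If $5\nmid|A|$, then either $A$ is a 2-group or $A^0$ is $C_3$, $\Sy_3$, $\Al_4$ or $\Sy_4$. Since $[A:A^0]\leq2$, the preceding paragraph leaves only groups in the list.

Let $\sigma$ have order 5. We may write $\sigma(x,y)=(\zeta x,\zeta^my)$ with $m=1$ or $2$. The monomials $x^iy^j$ in the equation of $C$ all have the same class $i+mj$ modulo 5. Since $C$ passes smoothly through the four fixed points, this class differs from those of $1,x^3,y^3,x^3y^3$. For $m=1$ the equation would be homogeneous, hence reducible. For $m=2$ its monomials are $x^2,xy^3,y,x^3y^2$, and all four occur, by smoothness. After scaling, the equation is
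$$x^2+xy^3+c(y+x^3y^2)=0.$$
This curve is stable under $(x,y)\mapsto(1/x,1/y)$. So $A^0$ contains $D_{10}$ and equals $D_{10}$ or $\Al_5$. The eigenvalues of $\sigma$ on $V$ are proportional to those on $1,x,y,xy$, hence distinct. None is 1, because $h=0$.

The rotations by $\zeta$ and $\zeta^2$ are not conjugate in $\PGL_2$, so no element outside $A^0$ commutes with $\sigma$. Therefore $A$ embeds in $\Aut(A^0)$, which is $F_{20}$ or $\Sy_5$. If $A^0=\Al_5$, the eigenvalues show that $V$ is its standard four-dimensional representation. As $\Al_5$ is perfect, $C$ is cut out by an invariant quadric and an invariant cubic. It is then Bring's curve $\sum x_i=\sum x_i^2=\sum x_i^3=0$, and $A=\Sy_5$.
\end{proof}

\begin{lemma}\label{four3}
If $|Z_1|=|Z_2|=3$, then $\Sy_3\times\Sy_3\subset A\subset\Sy_3\wr C_2$. The subgroup $\Sy_3\times\Sy_3$ is determined by the pair $(V,A)$, and $V$ is the restriction of a representation of $\Sy_3\wr C_2$ over the prime field.
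\end{lemma}

\begin{proof}
In suitable coordinates, $Z_1Z_2$ multiplies $x$ and $y$ independently by powers of a cube root of unity $\rho$. The equation then involves exactly $1,x^3,y^3,x^3y^3$, and after scaling it is
$$x^3y^3+1+c(x^3+y^3)=0,\qquad c\neq0,\pm1.$$
The group $A$ normalizes $Z_1Z_2$, so it preserves the square formed by the lines $x,y\in\{0,\infty\}$. By the equation, $A/Z_1Z_2$ embeds in the symmetry group $D_8$ of this square. The involutions $s_1(x,y)=(y,x)$ and $s_2(x,y)=(1/y,1/x)$ lie in $A$. With $T_1=\langle(\rho,\rho^{-1})\rangle$ and $T_2=\langle(\rho,\rho)\rangle$ they generate
$$\langle T_1,s_1\rangle\times\langle T_2,s_2\rangle=\Sy_3\times\Sy_3.$$
This subgroup has index at most 2, and any other element of $A$ exchanges $T_1$ and $T_2$. Hence $A$ embeds in $\Aut(\Sy_3\times\Sy_3)$.

The quotients of $C$ by $Z_i$, $T_i$ and $s_i$ have genus 0, 2 and 1 respectively. So $T_1,T_2$ are the subgroups of order 3 with nonzero invariants in $V$, and $\Sy_3\times\Sy_3$ is their common normalizer. The same genera show that $V=V^{T_2}\oplus V^{T_1}$ is $(\mathrm{std}\boxtimes\mathrm{sgn})\oplus(\mathrm{sgn}\boxtimes\mathrm{std})$. Thus $V$ is the restriction to $A$ of the representation of $\Sy_3\wr C_2$ induced from the first summand.
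\end{proof}

We return to $k$. Let $G\subset\GL(V)$ be the group that normalizes $A$ and fixes $\chi$. It acts on the $\chi$-eigenspace $J\subset\Sym^2V$, and $N$ is the stabilizer of $[q]\in\PP(J)$. Since $q$ is nondegenerate, the map $x\mapsto x\cdot q$ from $\End(V)$ to $\Sym^2V$ is surjective. By tameness it maps $\End_A(V)$ onto $J$. By Lemma \ref{transfer}.2, it is enough to show that $\pa(A)\leq3$ and $\pa(G)<\infty$.

If $A$ is a form of $D_8$, write $V=W\oplus W'$, where the central involution acts by $-1$ on $W$ and by $1$ on $W'$. Then $A\subset\GL(W)$, so $\pa(A)\leq2$. The representation $W'$ is a sum of characters. Lemma \ref{centralizer} therefore replaces $G$ by its image in $\GL(W)$, which is the preimage of an admissible group.

In all other cases Lemma \ref{small} gives $\pa(A)\leq3$. Here we use that $G$ and $G_k$ act on $\Sy_3\times C_2$ and on $\Sy_3\wr C_2$ by inner automorphisms, because they preserve $A^0$ and $\Sy_3\times\Sy_3$ respectively. Now apply Lemma \ref{centralizer} with $W'=V$ and the groups $\Omega$ of Table 1.
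$$\begin{array}{|c|c|c|}\hline
A&\Omega&G/R\\ \hline\hline
\text{abelian}&\text{not needed}&\text{a subgroup of }\Sy_3\\ \hline
\Sy_3,\ \Sy_3\times C_2&A&\Sy_3\\ \hline
\Al_4,\ \Sy_4&\Sy_4&\Al_4\text{ or }\Sy_4\\ \hline
\Sy_5&\Sy_5&\Sy_5\\ \hline
D_{10},\ F_{20}&F_{20}&D_{10}\text{ or }F_{20}\\ \hline
\Sy_3\times\Sy_3,\ \Sy_3\wr C_2&\Sy_3\wr C_2&\Sy_3\times\Sy_3\text{ or }\Sy_3\wr C_2\\ \hline
\end{array}$$
\begin{center}{\bf Table 1.} Normalizers modulo centralizers in genus 4\end{center}
In rows two to four, every irreducible representation of $A$ of dimension greater than one extends to $\Omega$ over the prime field. In the last two rows $V$ itself does, by Lemmas \ref{four1} and \ref{four3}. Lemma \ref{small} applies to each group $G/R$. This completes the proof of Proposition \ref{groups}.

\section{Classification of twists}

The parametrization of the torsors under $A$ and $N$ now gives the families of curves.

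\begin{theorem}\label{main}
Let $k$ be a perfect field of characteristic different from 2. Let $C/k$ be a curve that is geometrically hyperelliptic, trigonal or a plane quintic, and suppose that $|\Aut(C_\kb)|$ is invertible in $k$.
\begin{enumerate}
\item The twists of $C$ have a complete family over $k$ with at most three free parameters.
\item The curves of the same type as $C$ have a complete family over $k$ with free parameters.
\end{enumerate}
In characteristic zero this applies to every curve of genus 2, 3 or 4.
\end{theorem}

\begin{proof}
1. By Proposition \ref{groups} there is a versal $A$-torsor $X\to U$, with $U$ open in $\Af^n$ and $n\leq3$. The fibre of $(X\times C)/A\to U$ over $u$ is the twist of $C$ by $X_u$. The family is complete by Lemma \ref{versal}.

2. Let $X\to U$ be a versal $N'$-torsor, with $U$ open in $\Af^n$. Twisting by $X$ gives a family of triples over $U$. Their spaces of equations form a vector bundle of rank $r=\dim\Eq$, and we shrink $U$ so that it is trivial. Let $U'\subset U\times\Af^r$ be the locus where the equation defines a smooth curve with exactly $|A|$ automorphisms. It is open, because the automorphism scheme of a family of curves is finite and unramified.

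By Lemma \ref{equations}, the curves over $U'$ have the type of $C$. Conversely, let $C'$ be a curve of this type over an infinite field $K$. By Proposition \ref{groups} and Lemma \ref{versal}, its triple is the fibre over some $u\in U(K)$. By Lemma \ref{equations}, $C'$ is the curve attached to a $K$-point of $U'$ above $u$.
\end{proof}

\paragraph{The number of parameters.}
If the twists of $C$ have a complete family of dimension $n$, then every $A$-torsor over an infinite field descends to a field of transcendence degree at most $n$ over $k$. In terms of essential dimension \cite{BR},
\begin{equation}\label{lower}
n\geq\ed_k(A)\geq\ed_k(A_1)\qquad\text{for every subgroup }A_1\subset A.
\end{equation}
The trigonal curve $y^3=x(x^4-1)$ over $\mathbb C$ is branched over the vertices of an octahedron, with equal exponents. So its group contains a central extension of $\Sy_4$ by $C_3$, which splits because $H^2(\Sy_4,C_3)=0$. By \cite[Theorem 5.3]{BR}, $\ed_{\mathbb C}(G\times C_3)=\ed_{\mathbb C}(G)+1$ when $G$ has trivial centre. Since $\ed_{\mathbb C}(\Sy_4)=2$, this curve needs three parameters.

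\paragraph{The groups $D_8$ and $D_{12}$ in genus 2.}
For the two types of \cite{CQ}, a family as in Theorem \ref{main}.2 can be written down directly. It involves no relation, choice of sign or further hyperelliptic twist.

\begin{proposition}
Let $K$ be a field with more than 13 elements and characteristic different from 2, and also from 3 in the $D_{12}$ case. Every curve of genus 2 over $K$ with group $D_8$, respectively $D_{12}$, is $K$-isomorphic to
$$Y^2=a(X^2-t)(X^4+4tX^3+6tX^2+4t^2X+t^2)+b(X^2-t)^3,$$
respectively
$$\begin{aligned}Y^2={}&a(X^6+6tX^5+15tX^4+20t^2X^3+15t^2X^2+6t^3X+t^3)\\&+b(X^2-t)^3,\end{aligned}$$
for some $a,b,t\in K$. After removing the members that are singular or have a larger group, these families are complete. Neither type has a complete family of dimension less than three.
\end{proposition}

\begin{proof}
Write the group as $D_{2n}\subset\GL_2$, with $n=4$ or $6$. Its characteristic subgroup $C_n$ has determinant one and fixes the binary sextic $F$ of the curve. Its two eigencoordinates identify $K^2$ with a quadratic \'etale algebra $L$. Invariance under $C_n$ means that
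$$F(z)=\Nm(z)^{3-n/2}\Tr(\alpha z^n)+b\Nm(z)^3,\qquad\alpha\in L,\ b\in K,$$
and $\alpha$ is invertible because $F$ is squarefree. The substitution $z\mapsto\gamma z$ multiplies $\alpha/\overline\alpha$ by $(\gamma/\overline\gamma)^n$. The group of elements of norm one has more than 12 elements, hence more than two $n$-th powers. So we may assume that $\alpha\neq\pm\overline\alpha$. Then $\alpha=a(1+w)/2$, with $a\in K^*$, $\Tr w=0$ and $w^2=t\in K^*$. Putting $z=X+w$ gives the equations.

Conversely, over $\overline K$ we can arrange $\alpha=\overline\alpha$. So every smooth member admits $C_n$ and the exchange of the eigencoordinates, which generate $D_{2n}$.

For the last claim, let $\tau$ be a transcendental value of the absolute invariant of \cite{CQ}, and let $K_0=\overline{k(\tau)}$. Both groups contain $V_4$, which has essential dimension 2. So the curve with invariant $\tau$ has a twist, over some extension of $K_0$, that needs transcendence degree 2 over $K_0$. Every field of definition of this twist contains $\tau$, and hence has transcendence degree at least 3 over $k$.
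\end{proof}

\section{Curves of higher Clifford index}

We now show that Theorem \ref{main} does not extend to Clifford index 2. The obstruction is Wang's counterexample to Grunwald's theorem, which Saltman \cite{Sa} used to show that $C_8$ has no generic extension over $\Q$. That some curve inherits this obstruction follows from Bragg's realization of finite \'etale group schemes as automorphism groups of curves \cite{Br}. The point here is to obtain it at the first possible Clifford index.

\paragraph{Bielliptic curves with a constant cyclic group.}
Let $k$ have characteristic zero, and let $E_0/k$ be an elliptic curve with a $k$-point $P$ of order $2m$. Put $E_1=E_0/\langle mP\rangle$ and $E_2=E_0/\langle P\rangle$. Choose a reduced divisor $\Sigma\in|2r\cdot O|$ on $E_2$, defined over $k$. Let $Y\to E_2$ be a double cover branched along $\Sigma$, with involution $\iota$. The curve
\begin{equation}\label{bielliptic}
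C=(E_0\times_{E_2}Y)/\langle(mP,\iota)\rangle
\end{equation}
is a Galois cover of $E_2$ with \emph{constant} group $C_{2m}$. It is a double cover of $E_1$, branched at the $2rm$ points above $\Sigma$, so its genus is $rm+1$. If this is at least 5, the Castelnuovo--Severi inequality shows that $C$ has gonality 4.

\begin{theorem}\label{counter}
There is a curve $C/\Q$ of genus 9, gonality 4 and Clifford index 2 whose automorphism group is the constant group $C_8$. Let $K=\Q(\sqrt{17})$, and let $C'$ be a twist of $C_K$ by a character of order 8 that cuts out $\Q(\zeta_{17})$. No family of twists of $C$ over an open subset of $\Af^n_K$, for any $n$, has both $C_K$ and $C'$ among its fibres over $K$-points. In particular both parts of Theorem \ref{main} fail for $C$.
\end{theorem}

\begin{proof}
Take $m=4$ and $r=2$ in (\ref{bielliptic}). Since $X_1(8)\simeq\PP^1_\Q$, we can choose $(E_0,P)$ over $\Q$ with $j(E_1)\neq0,1728$. Let $x_1,\dots,x_4$ be the points of $\Sigma$; their sum is zero. If a nontrivial map $x\mapsto\pm x+a$ preserves $\Sigma$, then $4(x_i-x_j)=0$ or $2(x_i+x_j)=0$ for some $i\neq j$. These are proper closed conditions on $|4O|=\PP^3$, and we choose a rational $\Sigma$ that avoids them.

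By the Castelnuovo--Severi inequality, a curve of genus 9 has at most one bielliptic involution. So every automorphism of $C$ induces a map $x\mapsto\pm x+a$ on $E_1$ that preserves the branch locus. This map descends to $E_2$ and preserves $\Sigma$, so it is trivial on $E_2$. Hence $\Aut(C)=C_8$.

The integer 2 has order 8 modulo 17. Thus $K$ has two places $v_1,v_2$ above 2, both with completion $\Q_2$, and both are inert in $\Q(\zeta_{17})$. Suppose that a family over $U\subset\Af^n_K$ has fibres $C'$ and $C_K$ at $u_1,u_2\in U(K)$. The scheme of isomorphisms with $C$ is a $C_8$-torsor over $U$. The class of its fibre is locally constant on each $U(K_v)$. By weak approximation, choose $u\in U(K)$ close to $u_1$ at $v_1$ and close to $u_2$ at $v_2$. The fibre at $u$ is a character $\psi:G_K\to\Z/8$ that is unramified of order 8 at $v_1$ and trivial at $v_2$.

Global reciprocity gives $\sum_v\psi_v(16)=0$. At each place not above 2, one of $2,-2,-1$ is a square. Since $16=(\sqrt2)^8=(\sqrt{-2})^8=(1+\sqrt{-1})^8$, the corresponding term vanishes. So does the term at $v_2$. But $\psi_{v_1}(16)=4\psi_{v_1}(2)\neq0$, a contradiction.

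Finally $S=C$ for this curve, so the curves of its type are exactly its twists.
\end{proof}

\paragraph{Families with relations among the parameters.}
If the base is not required to be rational, a complete family exists for every curve, but its dimension can grow linearly with the genus.

\begin{theorem}
The twists of a non-hyperelliptic curve $C/k$ of genus $g$ have a complete family over a unirational variety of dimension $g-1$. For every $g=2^s+1$ with $s\geq2$, there is a curve of genus $g$ and gonality 4 over $\Q_2$ whose twists have no complete family of smaller dimension.
\end{theorem}

\begin{proof}
The group $A$ acts faithfully on $\PP(V^*)$. Its free locus $X$ is therefore a versal torsor, and $(X\times C)/A\to X/A$ is complete by Lemma \ref{versal}.

For the second claim, take $m=2^s$ and $r=1$ in (\ref{bielliptic}). Let $E_0$ be the Tate curve with parameter $2^{2m}$, and let $P$ be the class of 2. In characteristic different from 2, the essential dimension of a constant 2-group is the least dimension of a faithful representation over the base field \cite{KM}; the cyclic case is due to Florence \cite{Fl}. Hence
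$$\ed_{\Q_2}(C_{2m})=[\Q_2(\zeta_{2m}):\Q_2]=m=g-1,$$
and (\ref{lower}) applies.
\end{proof}

By Theorems \ref{main} and \ref{counter}, the least genus of a curve in characteristic zero whose twists have no complete family with free parameters lies between 5 and 9. We have not determined it. Theorem \ref{main} also makes no assertion about wild groups, characteristic 2, or the fibres over finite fields.

\end{document}
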